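\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Small diffusion with arbitrary drift]{Small diffusion asymptotics of the principal eigenvalue for time-periodic and random parabolic operators with arbitrary drift on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

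\begin{abstract}
We determine the small diffusion limit of the principal eigenvalue of a time-periodic parabolic operator on an interval, under Neumann boundary conditions, for every drift of class $C^1$ in space. Nothing is assumed about the number or stability of the periodic orbits, or about the sign of the drift at the endpoints. The limit is a minimum over the periodic solutions of a reflected ordinary differential equation, and a repelling orbit that grazes the boundary contributes a Gaussian persistence exponent. We prove the result for principal Lyapunov exponents in stationary ergodic environments, which include almost periodic ones. For general time dependence, the lowest and highest principal Floquet exponents may have no limit. The proofs rest on the Feynman--Kac formula and ergodic theory.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the periodic-parabolic eigenvalue problem
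\begin{equation}\label{eig}
\begin{cases}
\partial_t\varphi-D\partial_{xx}\varphi-b\,\partial_x\varphi+V\varphi=\lambda(D)\varphi&\text{in }(0,1)\times\R,\\
\partial_x\varphi(0,t)=\partial_x\varphi(1,t)=0,\qquad \varphi(x,t+T)=\varphi(x,t),
\end{cases}
\end{equation}
where $D>0$ and the functions $b,\partial_xb,V\in C([0,1]\times\R)$ are $T$-periodic in $t$. Every such drift can be written as $b=\partial_xm$. The principal eigenvalue $\lambda(D)$ is the only eigenvalue with a positive eigenfunction \cite{Hess}. It governs the stability of the zero solution in reaction-diffusion models, and we are interested in its behavior as $D\to0$. We write $y_+=\max\{y,0\}$.

For time-independent coefficients the limit was found by Chen and Lou \cite{CL} for non-degenerate gradient drifts; see \cite{PZZ} for other boundary conditions and \cite{Kor} for degenerate zeros on the circle. Kifer \cite{Kif} identified the limit, on closed manifolds or with Dirichlet conditions, under hyperbolicity assumptions. Invariant boundaries were studied in \cite{EK}, and planar drifts with limit cycles in \cite{LLZ}. In the time-periodic case, $b\equiv0$ was treated in \cite{HMP} and drifts of one sign in \cite{PZ}. Liu, Lou, Peng and Zhou then discovered the role of the equation
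\begin{equation}\label{ode}
\dot P(t)=-b(P(t),t).
\end{equation}

\begin{Thm}[{\cite[Theorem 1.2]{LLPZ}}]\label{old}
Let $b=\partial_xm$ with $m\in C^{2,1}$, and let $b(0,t)b(1,t)\ne0$ for all $t$. Suppose that \eqref{ode} has finitely many $T$-periodic solutions, all with values in $(0,1)$, and that $\partial_xb(P(t),t)$ never vanishes along any of them. Then $\lambda(D)$ converges to the least of the numbers
$$\frac1T\int_0^T\big[V+(\partial_xb)_+\big](P(t),t)\dd t\qquad\text{and}\qquad\frac1T\int_0^TV(i,t)\dd t,$$
where $P$ runs over these solutions and $i$ over the endpoints at which $b$ points outward.
\end{Thm}

Two special degenerate drifts are also considered in \cite{LLPZ}. To our knowledge these are the most general results for \eqref{eig}. We remove all the structural hypotheses. Equation \eqref{ode} has to be replaced by
\begin{equation}\label{rode}
\dot P(t)=-F(P(t),t)\ \text{ a.e.},\qquad
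F(x,t)=\begin{cases}b(x,t),&0<x<1,\\ \max\{b(0,t),0\},&x=0,\\ \min\{b(1,t),0\},&x=1,\end{cases}
\end{equation}
whose solutions are Lipschitz functions with values in $[0,1]$. Read backward in time, \eqref{rode} describes motion with velocity $b$, held at an endpoint while $b$ points outward. We call a solution \emph{free} if it also solves \eqref{ode}. For a $T$-periodic solution put
$$\chi(P)=\frac1T\int_0^T\partial_xb(P(t),t)\dd t.$$
If $P$ is free and $\chi(P)>0$, let
$$Z=\{t:P(t)\in\{0,1\}\},\qquad H(t)=\int_{-\infty}^t\exp\Big(2\int_0^r\partial_xb(P(\tau),\tau)\dd\tau\Big)\dd r.$$
With $B$ a standard Brownian motion, we define the \emph{persistence exponent}
\begin{equation}\label{kappa}
\kappa(P)=-\lim_{n\to\infty}\frac1n\log\bP\big(B(H(t))\le0\text{ for all }t\in Z\cap[-n,0]\big).
\end{equation}
This limit exists and lies in $[0,\chi(P)]$ (Lemma \ref{Lkappa}). We say that $P$ is a \emph{grazing repeller} if it is free, $\chi(P)>0$, and $P$ touches exactly one of the two endpoints.

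\begin{Thm}\label{Tper}
{\rm(i)} For all $b$ and $V$ as in \eqref{eig},
$$\lim_{D\to0}\lambda(D)=\min_P\Big\{\frac1T\int_0^TV(P(t),t)\dd t+\gamma(P)\Big\},$$
where $P$ runs over the $T$-periodic solutions of \eqref{rode}, and
$$\gamma(P)=\begin{cases}\chi(P)_+&\text{if }0<P(t)<1\text{ for all }t,\\ \kappa(P)&\text{if $P$ is a grazing repeller},\\ 0&\text{otherwise}.\end{cases}$$

\noindent{\rm(ii)} For a grazing repeller,
$$0<\frac1T\log\frac{2}{1+e^{-\chi(P)T}}\le\kappa(P)\le\chi(P).$$
If $P$ is constant, then $\kappa(P)=\chi(P)$. If $P$ touches the boundary once per period, then $\kappa(P)<\min\{\chi(P),T^{-1}\log2\}$.
\end{Thm}

Under the hypotheses of Theorem \ref{old}, no free solution touches the boundary, and the periodic solutions that are not free are the endpoints at which $b$ points outward. So Theorem \ref{Tper} contains Theorem \ref{old}. In general the positive part must be taken after averaging. A grazing repeller can contribute a value strictly between that of a stable orbit and that of an interior repelling one; see Remark \ref{Rex}.

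\begin{remark}
Theorem 1.4 in the arXiv version of \cite{LLPZ} concerns drifts $b=b(t)$. It agrees with Theorem \ref{Tper} when $b\not\equiv0$ has one sign, and when free periodic solutions exist. In the remaining cases the statements differ. The maximum and minimum in \eqref{rode} are interchanged there, and if $b$ has positive mean the limit is given as the mean of $V(1,\cdot)$. The latter cannot hold when $b$ changes sign. Indeed, every backward characteristic then spends part of each period away from $x=1$, so for $V=1-x$ the Feynman--Kac formula gives $\liminf_{D\to0}\lambda(D)>0$.
\end{remark}

Periodicity is not needed. Let $(\theta_t)_{t\in\R}$ be a jointly measurable, measure-preserving, ergodic flow on a probability space $(\Omega,\mathcal F,\PP)$, and assume:
\begin{itemize}
\item[(H)] $b,V:[0,1]\times\Omega\to\R$ are measurable, $b(\cdot,\omega)\in C^1$ and $V(\cdot,\omega)\in C^0$ for every $\omega$, and $|b|,|\partial_xb|,|V|\le L$ for a constant $L\ge1$.
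\end{itemize}
Let $u$ be the strong solution of
\begin{equation}\label{cauchy}
\begin{cases}
\partial_tu-D\partial_{xx}u-b(x,\theta_t\omega)\partial_xu+V(x,\theta_t\omega)u=0&\text{in }(0,1)\times(0,\infty),\\
\partial_xu(0,t)=\partial_xu(1,t)=0,\qquad u(\cdot,0)=1.
\end{cases}
\end{equation}
By Kingman's theorem the limit
\begin{equation}\label{lyap}
\lambda(D)=-\lim_{t\to\infty}\frac1t\log\|u(\cdot,t)\|_\infty
\end{equation}
exists almost surely and in mean, and is constant. Up to sign it is the principal Lyapunov exponent \cite{MS}. For periodic coefficients it is the principal eigenvalue, by the comparison principle.

A \emph{stationary solution} is a measurable map $p:\Omega\to[0,1]$ such that, for every $\omega$, $P(t)=p(\theta_t\omega)$ solves \eqref{rode} with the drift $b(x,\theta_t\omega)$. It is free if $P$ is almost surely free. Let $\cP$ be the set of stationary solutions modulo null sets. It is totally ordered, with a least element $p^-$ and a greatest element $p^+$ (Lemma \ref{Lorder}). We abbreviate $\EE[g(p(\omega),\omega)]$ to $\EE g(p)$, put $\chi(p)=\EE\,\partial_xb(p)$, and define $\kappa(p)$ by \eqref{kappa}, now an almost sure limit. Set
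\begin{equation}\label{gamma}
\gamma(p)=\begin{cases}\chi(p)_+&\text{if }p^-<p<p^+,\\ \kappa(p)&\text{if }p\in\{p^-,p^+\},\ p^-\ne p^+,\ p\text{ is free and }\chi(p)>0,\\ 0&\text{otherwise}.\end{cases}
\end{equation}

\begin{Thm}\label{Terg}
Under {\rm(H)},
$$\lim_{D\to0}\lambda(D)=\lambda_*:=\min_{p\in\cP}\big\{\EE V(p)+\gamma(p)\big\}.$$
\end{Thm}

Here ``interior'' has to be understood in the sense of the order. A quasi-periodic solution with $\chi(p)>0$ may never touch the boundary and still have $\gamma(p)=0$ (Remark \ref{Rex}). Robin conditions are treated in Corollary \ref{Crobin}.

Finally, let $b,\partial_xb,V$ be any bounded, uniformly continuous functions on $[0,1]\times\R$, and let $u$ solve \eqref{cauchy} with these coefficients. The limit points of
$$\lambda_t(D):=-t^{-1}\log\|u(\cdot,t)\|_\infty\qquad(t\to\infty)$$
are the principal Floquet exponents. For $b\equiv0$, in any dimension and under a further condition on $V$, Li, Lou and Wang \cite[Theorem 1.5]{LLW} showed that the lowest and the highest of them converge as $D\to0$. Let $\Omega$ be the hull of $\omega_0=(b,\partial_xb,V)$, that is, the closure of its time translates $\theta_t\omega_0$ under locally uniform convergence. It is a compact metric space. Hence every sequence $T_j\to\infty$ has a subsequence along which
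\begin{equation}\label{equi}
\frac1{T_j}\int_0^{T_j}\delta_{\theta_t\omega_0}\dd t\ \text{ converges weakly to an invariant measure }\mu.
\end{equation}

\begin{Thm}\label{Tgen}
{\rm(i)} Suppose that \eqref{equi} holds, and let $\mu=\int\PP\dd\tau(\PP)$ be the ergodic decomposition. Then $\lim_j\lambda_{T_j}(D)$ exists for every $D>0$, and
$$\lim_{D\to0}\lim_{j\to\infty}\lambda_{T_j}(D)=\int\lambda_*(\PP)\dd\tau(\PP),$$
where $\lambda_*(\PP)$ is the number in Theorem \ref{Terg}. In particular, if $\omega_0$ is almost periodic in $t$, uniformly in $x$, then the limit \eqref{lyap} exists and tends to $\lambda_*$.

\noindent{\rm(ii)} There is a smooth function $a(t)$, bounded together with all its derivatives, such that for $b=x-a(t)$ and $V=2x$ neither $\liminf_{t\to\infty}\lambda_t(D)$ nor $\limsup_{t\to\infty}\lambda_t(D)$ has a limit as $D\to0$.
\end{Thm}

So some stationarity in $t$ is necessary. The regularity in $x$ cannot be lowered to Lipschitz continuity either: Zhang \cite{Zh} constructed a time-independent Lipschitz drift for which $\lambda(D)$ has no limit. Our arguments use the order of the interval, and we make no claim in higher dimensions.

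The proofs in \cite{LLPZ} construct super- and sub-solutions. We follow the probabilistic approach of \cite{Kif} instead. The main points are these.
\begin{itemize}
\item[(i)] We estimate the Feynman--Kac semigroup on blocks of fixed length $n$, and let first $D\to0$ and then $n\to\infty$. On one block, at distance $\sqrt D$ from a free solution, the diffusion becomes a linear process that is reflected only at the contact times. This produces $\kappa$.
\item[(ii)] For the upper bound on $\lambda(D)$ we confine the diffusion to a window around $p$ at the end of each block. The window is one-sided if $p$ is free and extremal.
\item[(iii)] For the lower bound we conjugate the semigroup by a weight concentrated at the finitely many $p$ with $\gamma(p)\ge\epsilon$. Along every other stationary solution the weight only adds a coboundary. This is why no non-degeneracy is needed.
\end{itemize}

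Section \ref{S2} studies stationary solutions and the linear process. Theorems \ref{Terg}, \ref{Tper} and \ref{Tgen} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. Two auxiliary lemmas are placed in the Appendix.

\section{Stationary solutions and their linearization}\label{S2}

In Sections \ref{S2} and \ref{S3} we assume (H) and reverse time by setting $\sigma_s=\theta_{-s}$. The symbols $\PP,\EE$ refer to $\omega$, and $\bP,\bE$ to Brownian motion. Positive constants $c,C$ depend only on $L$ and on their subscripts. We write $\|w\|_t=\max_{[0,t]}|w|$.

Given $x\in[0,1]$ and a continuous path $w$ with $w_0=0$, consider the Skorokhod problem
\begin{equation}\label{sk}
X_s=x+\int_0^sb(X_r,\sigma_r\omega)\dd r+w_s+K^0_s-K^1_s\in[0,1],
\end{equation}
where $K^i$ is continuous and nondecreasing, starts from $0$, and grows only when $X=i$. The two-sided Skorokhod map is Lipschitz in the uniform norm \cite{KLRS}. Hence \eqref{sk} has a unique solution, and by Gronwall's inequality two solutions satisfy
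\begin{equation}\label{lip}
\|X-X'\|_t\le Ce^{Ct}\big(|x-x'|+\|w-w'\|_t\big).
\end{equation}
If $w=w'$, the solutions coincide after they meet, so they remain ordered. In this case reflection can only reduce their distance, and $|X_s-X'_s|\le e^{Ls}|x-x'|$.

For $w=0$ we denote the solution by $\phi^\omega_sx$ and put $\Theta_s(x,\omega)=(\phi_s^\omega x,\sigma_s\omega)$. This solution is Lipschitz in $s$, and its derivative vanishes a.e.\ on the set where it equals $0$ or $1$. Thus \eqref{sk} with $w=0$ is equivalent to $\dot X=F(X,\sigma_s\omega)$ a.e., and $p$ is a stationary solution exactly when
\begin{equation}\label{inv}
\phi_s^\omega p(\omega)=p(\sigma_s\omega)=:p_s\qquad\text{for all }s\ge0,\ \omega\in\Omega.
\end{equation}

\begin{lemma}\label{Lorder}
{\rm(i)} Distinct elements of $\cP$ are almost surely strictly ordered at all times.

\noindent{\rm(ii)} The functions $p^-(\omega)=\lim_{t\to\infty}\phi_t^{\sigma_{-t}\omega}0$ and $p^+(\omega)=\lim_{t\to\infty}\phi_t^{\sigma_{-t}\omega}1$ are the least and the greatest element of $\cP$.

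\noindent{\rm(iii)} $\cP$ is compact in $L^1(\PP)$.

\noindent{\rm(iv)} If $p<q$ in $\cP$, then $\Delta=\log(q_t-p_t)-\log(q_0-p_0)$ satisfies $\EE(-\Delta)_+=\EE\Delta_+\le Lt$. In particular $\EE\Delta=0$.
\end{lemma}

\begin{proof}
(i) The sets $\{p\le q\}$ and $\{p\ge q\}$ are forward invariant, so they have measure $0$ or $1$. If $p\ne q$, we may therefore assume $p<q$ a.s. Then $p_s<q_s$ for all integers $s$, and hence for all $s$, because solutions that meet stay together.

(ii) Both limits are monotone. They satisfy \eqref{inv} by the continuity of $\phi_s^\omega$, and they bound every $p\in\cP$ by its monotonicity.

(iii) By (i), every sequence in $\cP$ has an a.s.\ monotone subsequence. Its pointwise upper limit satisfies \eqref{inv}, since $\phi_s^\omega$ is continuous and nondecreasing.

(iv) We have $\Delta\le Lt$. Define $\Delta_k$ in the same way, with $\log(q-p)$ replaced by the bounded function $\max\{\log(q-p),-k\}$. Then $\EE\Delta_k=0$, and $(\pm\Delta_k)_+$ increases to $(\pm\Delta)_+$.
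\end{proof}

By (i), a solution $p<p^+$ never touches $1$, and a solution $p>p^-$ never touches $0$. In particular $p$ is free if $p^-<p<p^+$. For a free $p$ we put
$$A_s=\int_0^s\partial_xb(p_r,\sigma_r\omega)\dd r,\qquad Z_t=\{s\in[0,t]:p_s\in\{0,1\}\}.$$
Then $|A_s|\le Ls$, and $A_s=\chi(p)s+o(s)$ a.s. If $\chi(p)>0$, we also put
$$h(s)=2\int_s^\infty e^{-2A_r}\dd r=2H(-s),\qquad \pi_t=\bP\big(B(h(s))\le0\text{ for all }s\in Z_t\big).$$
By scaling, $\pi_n$ is the probability in \eqref{kappa}. Note that
\begin{equation}\label{hh}
h(s+r;\omega)=e^{-2A_s}h(r;\sigma_s\omega),\qquad e^{2A_s}h(s)\ge1/L,\qquad \log h(s)=-2\chi(p)s+o(s).
\end{equation}
We shall use Slepian's inequality \cite{Sl} in the following form: any two events $\{B\le z\text{ on }E\}$, with $z\in\R$ and $E\subset[0,\infty)$ compact, are nonnegatively correlated.

\begin{lemma}\label{Lkappa}
If $p$ is free and $\chi(p)>0$, then $-t^{-1}\log\pi_t$ converges a.s.\ to a constant $\kappa(p)\in[0,\chi(p)]$. If $p\equiv0$ or $p\equiv1$, then $\kappa(p)=\chi(p)$.
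\end{lemma}

\begin{proof}
Slepian's inequality, scaling and \eqref{hh} give $\pi_{s+t}(\omega)\ge\pi_s(\omega)\pi_t(\sigma_s\omega)$. By the arcsine law,
$$\pi_t\ge\bP\big(B\le0\text{ on }[h(t),h(0)]\big)=\frac1\pi\arcsin\sqrt{h(t)/h(0)},$$
with equality if $Z_t=[0,t]$. Since $h(1)\ge c$ and $h(0)-h(1)\le C$, we have $\pi_t\ge\pi_1\ge c$ for $t\le1$. So Kingman's theorem applies. The remaining assertions follow from the last display and \eqref{hh}.
\end{proof}

\begin{lemma}\label{Lfinite}
The function $\gamma$ is continuous on $\cP$, and $\{\gamma\ge\epsilon\}$ is finite for every $\epsilon>0$. In particular, the minimum defining $\lambda_*$ is attained.
\end{lemma}

\begin{proof}
Let $p^k\to p$ in $\cP$, with $p^k\ne p$. For large $k$ we have $p^-<p^k<p^+$, so $p^k$ is free. Passing to the limit in the integrated form of \eqref{ode} shows that $p$ is free. Therefore
$$\frac{\mathrm d}{\mathrm ds}\log|p^k_s-p_s|=\frac{b(p_s^k,\sigma_s\omega)-b(p_s,\sigma_s\omega)}{p^k_s-p_s}.$$
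The right side has mean zero by Lemma \ref{Lorder}(iv). By bounded convergence, $\chi(p)=0$ and $\chi(p^k)\to0$. Since $0\le\gamma\le\chi_+$, we get $\gamma(p^k)\to0=\gamma(p)$. The lemma now follows from the compactness of $\cP$.
\end{proof}

From now on $X$ is the solution of \eqref{sk} with $w=\sqrt{2D}\,W$, where $W$ is a standard Brownian motion. In the rest of this section \emph{$p$ is free and $p<p^+$}; the case $p=p^+>p^-$ reduces to this one by $x\mapsto1-x$. For an integer $n\ge1$ define
$$N_s=\sqrt2\int_s^ne^{A_n-A_r}\dd W_r,\qquad \xi_n=e^{-A_n}N_0,\qquad S_n=\max_{s\in Z_n}N_s\quad(\max\emptyset=-\infty),$$
$$Y_n(y)=\max\big\{e^{A_n}(y+\xi_n),\,S_n\big\}.$$

\begin{lemma}\label{Llin}
Fix $n$, a typical $\omega$ and a continuous path $W$. Let $D\to0$, and let $X$ start from points $x_D\to p_0$ such that $y_D=(x_D-p_0)/\sqrt D\to y\in[-\infty,\infty]$. Then $Y^D=(X_n-p_n)/\sqrt D$ converges to $Y_n(y)$. If $y=+\infty$, or if $y=-\infty$ and $p>p^-$, then $Y^D/y_D\to e^{A_n}$.
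\end{lemma}

\begin{proof}
By \eqref{lip}, $X\to p$ uniformly on $[0,n]$, so $K^1_n=0$ for small $D$. Write $b(X_s,\sigma_s\omega)-b(p_s,\sigma_s\omega)=\rho^D_s(X_s-p_s)$, where $|\rho^D_s|\le L$ and $\rho_s^D\to\partial_xb(p_s,\sigma_s\omega)$ for every $s$. Put $A^D_s=\int_0^s\rho^D_r\dd r$. Define $N^D$ like $N$, with $A^D$ in place of $A$; both integrals are understood pathwise, through integration by parts. Then $A^D\to A$ and $N^D\to N$ uniformly on $[0,n]$.

The function $e^{-A^D_s}(X_s-p_s)/\sqrt D$ is reflected upward at the barrier $-e^{-A_s^D}p_s/\sqrt D$. Skorokhod's formula gives
$$Y^D=\max\Big\{e^{A^D_n}y_D+N^D_0,\ \max_{0\le s\le n}\Big(N^D_s-e^{A^D_n-A^D_s}\frac{p_s}{\sqrt D}\Big)\Big\}.$$
Since $p_s$ is continuous, nonnegative, and vanishes exactly on $Z_n$, the inner maximum tends to $S_n$. If $p>p^-$, there is no reflection for small $D$, and $Y^D$ equals the first term. The lemma follows.
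\end{proof}

We put $\br y=|y|$ if $p>p^-$, and $\br y=y_+$ if $p=p^-$.

\begin{lemma}\label{Lmodel}
{\rm(i)} Almost surely,
$$\liminf_{n\to\infty}\frac1n\log\inf_{\br y\le2}\bP\big(\br{Y_n(y)}<2\big)\ge-\gamma(p).$$
{\rm(ii)} If $\chi(p)>0$, then
$$\limsup_{n\to\infty}\frac1n\EE\log G_n\le-\gamma(p),\qquad\text{where }G_n=\sup_{y\in\R}\bE\,\frac{1+\br y}{1+\br{Y_n(y)}}.$$
\end{lemma}

\begin{proof}
Write $\chi=\chi(p)$. The variance of $\xi_n$ is $2\int_0^ne^{-2A_r}\dd r\ge c$. The variance $v_n$ of $N_0$ satisfies $\log v_n=2\chi_+n+o(n)$ a.s.

\step1 Let $p=p^-$ and $f_n(z)=\bP(S_n\le z)$. We show that a.s.
\begin{equation}\label{fn}
\log f_n(1)=-\gamma(p)n+o(n).
\end{equation}
The process $(N_s)_{s\le n}$ is a time-changed Brownian motion, with times in $[0,v_n]$. If $\chi\le0$, then \eqref{fn} follows from $f_n(1)\ge\bP(\max_{[0,v_n]}B\le1)\ge c\min\{1,v_n^{-1/2}\}$.

If $\chi>0$, let $\zeta$ be a centered Gaussian variable with variance $e^{2A_n}h(n)$, independent of $W$. By \eqref{hh}, this variance lies between $1/L$ and $e^{o(n)}$. The process $N_s+\zeta$ has the law of $e^{A_n}B(h(s))$, so $\pi_n=\bP(S_n\le-\zeta)$. By Lemma \ref{Agauss}, for every $\delta\in(0,1)$,
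$$cf_n(1)\le\pi_n\le\bE f_n(1+|\zeta|)\le C_\delta e^{o(n)}f_n(1)^{1-\delta}.$$
Now \eqref{fn} follows from Lemma \ref{Lkappa}.

\step2 We prove (i). If $p=p^-$ and $y\le2$, Slepian's inequality gives
$$\bP(Y_n(y)<2)\ge\bP(\xi_n\le-2,\ S_n\le1)\ge cf_n(1),$$
and we apply \eqref{fn}. If $p>p^-$, then $Y_n(y)=e^{A_n}(y+\xi_n)$. Let $\varsigma\ge c$ be the standard deviation of $\xi_n$. For $|y|\le2$, the density of $\xi_n$ is at least $c/\varsigma$ on $[-y-\varsigma,-y+\varsigma]$. Hence
$$\bP(|Y_n(y)|<2)\ge c\min\{1,e^{-A_n}/\varsigma\}=c\min\{1,v_n^{-1/2}\}=e^{-\chi_+n+o(n)}.$$

\step3 We prove (ii). Since $\br y\le\br{y+\xi_n}+|\xi_n|\le e^{-A_n}\br{Y_n(y)}+|\xi_n|$, we have
$$\frac{1+\br y}{1+\br{Y_n(y)}}\le e^{-A_n}+\frac{1+|\xi_n|}{1+\br{Y_n(y)}}.$$
In particular $G_n\le e^{Cn}$. By Fatou's lemma it therefore suffices to prove $G_n\le e^{-\gamma(p)n+o(n)}$ a.s. We have
$$G_n\le e^{-A_n}+\bE\big[1+|\xi_n|;\,|\xi_n|>n\big]+(1+n)\sup_y\bE\big(1+\br{Y_n(y)}\big)^{-1}.$$
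The first term is admissible because $\gamma(p)\le\chi$. The second decays faster than any exponential, because the variance of $\xi_n$ is at most $h(0)$.

If $p>p^-$, we use that the density of $\xi_n$ is bounded by $C$. The last expectation is then at most
$$e^{-A_n}+C\int_{-1}^1\frac{\mathrm dz}{1+e^{A_n}|z|}\le Cne^{-A_n}.$$
If $p=p^-$, then by Lemma \ref{Agauss} it is at most
$$\bE\big(1+(S_n)_+\big)^{-1}\le\int_1^\infty f_n(z)z^{-2}\dd z\le C_\delta f_n(1)^{1-\delta}.$$
We conclude by \eqref{fn}, since $\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{Terg}}\label{S3}

Let $I_t=\int_0^tV(X_s,\sigma_s\omega)\dd s$ and $U_t(x,\omega)=\bE_xe^{-I_t}$, where the subscript is the starting point of $X$. The Feynman--Kac formula reads $u(x,t)=U_t(x,\theta_t\omega)$. It holds for strong solutions by It\^o's formula for Sobolev functions \cite{Kr}. Hence
\begin{equation}\label{FK}
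\lambda(D)=-\lim_{t\to\infty}\frac1t\,\EE\log\max_xU_t(x,\omega).
\end{equation}
Whenever Fatou's lemma is used below, $D$ tends to zero along an arbitrary fixed sequence. Theorem \ref{Terg} follows from the next two propositions.

\begin{prop}\label{Pup}
For every $p\in\cP$ we have $\limsup_{D\to0}\lambda(D)\le\EE V(p)+\gamma(p)$.
\end{prop}

\begin{proof}
By symmetry we may assume that one of the following cases holds. In each we define a window $J_D(\omega)\subset[0,1]$.
\begin{itemize}
\item[(a)] $p^-=p^+$, and $J_D=[0,1]$.
\item[(b)] $p<p^+$, $p$ is not free, and $J_D=\{x:|x-p|\le2\sqrt D\}$.
\item[(c)] $p<p^+$, $p$ is free, and $J_D=\{x:\br{x-p}\le2\sqrt D\}$.
\end{itemize}

\step1 We show that, for a constant $c_0=c_0(L)>0$,
\begin{equation}\label{one}
\bP_x\big(X_1\in J_D(\sigma_1\omega)\big)\ge c_0\qquad\text{for all }D>0,\ x\in J_D(\omega).
\end{equation}
Case (a) is trivial. Since solutions are ordered, in the other cases it suffices to treat $|x-p_0|\le2\sqrt D$. Let $\bar x$ solve the Skorokhod problem with initial value $x$, no noise, and drift $b(\bar x,\sigma_s\omega)-(L+1)(\bar x-p_s)$. The reflection terms can only reduce $|\bar x_s-p_s|$, so $|\bar x_s-p_s|\le2e^{-s}\sqrt D$. Thus $\bar x$ solves \eqref{sk} with $w=\sqrt{2D}\,g$, where $|\dot g|\le\sqrt2(L+1)$.

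By \eqref{lip} there is $\eta=\eta(L)>0$ such that $\|W-g\|_1\le\eta$ implies $|X_1-\bar x_1|\le\sqrt D$, and hence $|X_1-p_1|<2\sqrt D$. By the Cameron--Martin formula and symmetry, this event has probability at least $e^{-(L+1)^2}\bP(\|W\|_1\le\eta)$. This proves \eqref{one}.

\step2 We reduce the problem to one block. For an integer $n\ge1$ put
$$\ell_{n,D}(\omega)=\inf_{x\in J_D(\omega)}\bE_x\big[e^{-I_n};\,X_n\in J_D(\sigma_n\omega)\big],\qquad \alpha_n(\omega)=\liminf_{D\to0}\inf_{x\in J_D(\omega)}\bP_x\big(X_n\in J_D(\sigma_n\omega)\big).$$
The Markov property and \eqref{one} give $\ell_{n,D}\ge(c_0e^{-L})^n$ and $\alpha_n\ge c_0^n$. The Markov property also gives $\max_xU_{kn}\ge\prod_{j<k}\ell_{n,D}(\sigma_{jn}\omega)$. So $\lambda(D)\le-n^{-1}\EE\log\ell_{n,D}$ by \eqref{FK}.

Let $J_0=\bigcap_DJ_D$ and $\bar I_n=\max_{x\in J_0}\int_0^nV(\Theta_s(x,\omega))\dd s$. By \eqref{lip}, for every path $W$ we have $\limsup_{D\to0}\sup_{x\in J_D}I_n\le\bar I_n$. Therefore $\liminf_{D\to0}\ell_{n,D}\ge e^{-\bar I_n}\alpha_n$, and Fatou's lemma yields
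\begin{equation}\label{block}
\limsup_{D\to0}\lambda(D)\le\frac1n\EE\bar I_n-\frac1n\EE\log\alpha_n.
\end{equation}
The set $J_0$ is $\{p\}$, or $[0,p^-]$ with $p=p^-$, or $[0,1]$ with $p=p^-=p^+$. By Lemma \ref{Lorder}(ii), in each case the interval $\phi_s^{\sigma_{-s}\omega}J_0(\sigma_{-s}\omega)$ shrinks a.s.\ to $p(\omega)$ as $s\to\infty$. Stationarity and bounded convergence now give $n^{-1}\EE\bar I_n\to\EE V(p)$.

\step3 By \eqref{block}, the bound $\alpha_n\ge c_0^n$ and Fatou's lemma, it remains to show that a.s.
$$\liminf_{n\to\infty}n^{-1}\log\alpha_n\ge-\gamma(p).$$
In case (a), $\alpha_n=1$. In case (c), Lemma \ref{Llin} and monotonicity in the starting point give $\alpha_n\ge\inf_{\br y\le2}\bP(\br{Y_n(y)}<2)$, and we apply Lemma \ref{Lmodel}(i).

In case (b), the reflection term $K^0$ of $p$ is a nonzero additive functional, so $K^0_t/t$ has a positive limit a.s. Let $j=j(n)$ be the largest integer below $n$ with $K^0_{j+1}>K^0_j$. Then $j/n\to1$. Let $X'$ start from $p_j$ at time $j$ and be driven by the same noise as $X$. As $D\to0$, both $X$ and $X'$ converge to $p$ on $[j,j+1]$, uniformly in $x\in J_D$. By \eqref{sk} the increments of their reflection terms converge too, so for small $D$ both hit $0$ in this interval. They are ordered, so they meet when the upper one hits $0$. Thus $X_n=X'_n$ with probability tending to $1$. Applying \eqref{one} to $X'$ gives $\alpha_n\ge c_0^{n-j}=e^{o(n)}$.
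\end{proof}

\begin{prop}\label{Plow}
We have $\liminf_{D\to0}\lambda(D)\ge\lambda_*$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$. Let $q^1,\dots,q^r$, with $r\ge0$, be the elements of $\cP$ with $\gamma\ge\epsilon$ (Lemma \ref{Lfinite}). They are free and have $\chi>0$. We work on an invariant set of full measure on which they solve \eqref{ode}, and on which Lemma \ref{Lorder}(i) holds for them and for $p^\pm$.

Let $\Pi_\omega x$ be the point of $[p^-(\omega),p^+(\omega)]$ nearest to $x$. Define
$$d_i(x,\omega)=|\Pi_\omega x-q^i(\omega)|,\qquad \Psi_D=\prod_{i=1}^r\Big(1+\frac{d_i}{\sqrt D}\Big)^{-1},\qquad R_{t,D}(x,\omega)=\bE_x\Big[e^{-I_t}\frac{\Psi_D(X_t,\sigma_t\omega)}{\Psi_D(x,\omega)}\Big].$$
For fixed $D$ the weight $\Psi_D$ lies between two positive constants. So the Markov property and \eqref{FK} give
\begin{equation}\label{conj}
\lambda(D)\ge-\frac1t\,\EE\log\max_xR_{t,D}(x,\omega)\qquad\text{for every }t>0.
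\end{equation}

\step1 We bound $R_{t,D}$ uniformly in $D$. Let
$$\Lambda_t(\omega)=Lt+\sum_\varrho\big(\log\varrho(\omega)-\log\varrho(\sigma_t\omega)\big)_+,$$
where $\varrho$ runs over the nonzero functions among the gaps $q^i-p^-$ and $p^+-q^i$. By Lemma \ref{Lorder}(iv), $\EE\Lambda_t\le(2r+1)Lt$. We claim that
\begin{equation}\label{dist}
d_i(\Theta_t(x,\omega))\ge e^{-\Lambda_t(\omega)}d_i(x,\omega).
\end{equation}
By monotonicity, $\Pi_{\sigma_t\omega}\phi_t^\omega=\phi_t^\omega\Pi_\omega$. So we may assume $x\in[p^-_0,p^+_0]$, and by symmetry $x>q^i_0$. If $\phi_s^\omega x=1$ for some $s\le t$, then $\phi_t^\omega x=p^+_t$. In this case, with $\varrho=p^+-q^i$,
$$d_i(\Theta_t(x,\omega))=\varrho(\sigma_t\omega)\ge\frac{\varrho(\sigma_t\omega)}{\varrho(\omega)}\,d_i(x,\omega).$$
Otherwise $\phi_s^\omega x$ is not reflected as long as it stays above $q^i_s$. Since $q^i$ is free, Gronwall's inequality gives $\phi_s^\omega x-q^i_s\ge e^{-Ls}(x-q^i_0)$ on all of $[0,t]$. This proves \eqref{dist}.

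Each $d_i$ is $1$-Lipschitz in $x$, and $|X_t-\phi^\omega_tx|\le Ce^{Ct}\sqrt D\,\|W\|_t$ by \eqref{lip}. Together with \eqref{dist}, this gives
\begin{equation}\label{dom}
\frac{\Psi_D(X_t,\sigma_t\omega)}{\Psi_D(x,\omega)}\le e^{r\Lambda_t(\omega)}\big(1+Ce^{Ct}\|W\|_t\big)^r.
\end{equation}
Hence
\begin{equation}\label{Gam}
\log R_{t,D}(x,\omega)\le\Gamma_t(\omega):=r\Lambda_t(\omega)+C_r(1+t),\qquad \EE\Gamma_t\le C'_r(1+t).
\end{equation}

\step2 We define
$$a_t(x,\omega)=\limsup_{(x',D)\to(x,0)}\log R_{t,D}(x',\omega)$$
and show that
\begin{equation}\label{sub}
a_{s+t}(x,\omega)\le a_s(x,\omega)+a_t(\Theta_s(x,\omega)).
\end{equation}
By the Markov property,
$$R_{s+t,D}(x',\omega)=\bE_{x'}\Big[e^{-I_s}\frac{\Psi_D(X_s,\sigma_s\omega)}{\Psi_D(x',\omega)}R_{t,D}(X_s,\sigma_s\omega)\Big].$$
As $(x',D)\to(x,0)$, we have $X_s\to\phi_s^\omega x$ for every path $W$. So for each $\eta>0$ the last factor is at most $e^{a_t(\Theta_s(x,\omega))}+\eta$ outside an event of vanishing probability. By \eqref{dom} and \eqref{Gam}, the contribution of that event tends to zero. This proves \eqref{sub}.

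\step3 We show that, for a large integer $n$,
\begin{equation}\label{ongraphs}
\frac1n\EE a_n(p)<-\lambda_*+\epsilon\qquad\text{for all }p\in\cP.
\end{equation}
Let $(x',D)\to(p_0,0)$. Then $I_n\to\int_0^nV(p_s,\sigma_s\omega)\dd s$. For each $i$ with $q^i\ne p$, the $i$th factor of the ratio $\Psi_D(X_n,\sigma_n\omega)/\Psi_D(x',\omega)$ tends to $|p_0-q^i_0|/|p_n-q^i_n|$. The logarithm of this limit has mean zero by Lemma \ref{Lorder}(iv). By \eqref{dom} we may pass to the limit under $\bE$. So if $p$ is not one of the $q^i$, then for every $n$,
$$\frac1n\EE a_n(p)=-\EE V(p)\le-\lambda_*+\gamma(p)<-\lambda_*+\epsilon.$$

Now let $p=q^i$. By symmetry assume $p<p^+$, so that $d_i(x,\cdot)=\br{x-p}$ for $x$ near $p$. Pass to a sequence along which $(x'-p_0)/\sqrt D\to y\in[-\infty,\infty]$. By Lemma \ref{Llin}, the $i$th factor tends to $(1+\br y)/(1+\br{Y_n(y)})$ if $y$ is finite, and to the limit of this expression if $y=\pm\infty$. In both cases the expectation of the limit is at most $G_n$. Thus
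$$\frac1n\EE a_n(q^i)\le-\EE V(q^i)+\frac1n\EE\log G_n.$$
By Lemma \ref{Lmodel}(ii), \eqref{ongraphs} holds for the finitely many $q^i$ once $n$ is large. We fix such an $n$.

\step4 We complete the proof. For integers $k\ge1$ let
$$g_k(x,\omega)=\sup\big\{\log R_{n,D}(x',\omega)-k|x-x'|:\ x'\in[0,1],\ 0<D\le1/k\big\}.$$
This function is measurable in $\omega$, since $R_{n,D}$ is continuous in $(x',D)$, and it is $k$-Lipschitz in $x$. It is bounded below by a constant and above by $\Gamma_n$, and it decreases to $a_n$ as $k\to\infty$. The maps $p\mapsto\EE g_k(p)$ are continuous on the compact set $\cP$. By \eqref{ongraphs} and monotone convergence, the open sets $\{p:n^{-1}\EE g_k(p)<-\lambda_*+\epsilon\}$ increase to $\cP$. So one of them equals $\cP$; let $g=g_k$ for this $k$.

Let $t=(l+1)n$ and $s\in[0,n]$. Split $[0,t]$ into an interval of length $s$, then $l$ intervals of length $n$, and one of length $n-s$. By \eqref{sub} and \eqref{Gam},
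$$a_t(x,\omega)\le\Gamma_s(\omega)+\sum_{j=0}^{l-1}g(\Theta_{s+jn}(x,\omega))+\Gamma_{n-s}(\sigma_{s+ln}\omega).$$
We average over $s$, take the supremum over $x$, and use $\limsup_{D\to0}\max_x\log R_{t,D}\le\sup_xa_t$. By \eqref{conj}, \eqref{Gam} and Fatou's lemma,
$$-\liminf_{D\to0}\lambda(D)\le\frac1{nt}\,\EE\max_x\int_0^{t-n}g(\Theta_s(x,\omega))\dd s+\frac{2C'_r(1+n)}t.$$
As $l\to\infty$, Lemma \ref{Aerg} bounds the right side by $n^{-1}\max_{p\in\cP}\EE g(p)<-\lambda_*+\epsilon$. Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{corollary}\label{Crobin}
Let $\beta_0,\beta_1\in\R$. If the boundary conditions in \eqref{cauchy} are replaced by $\partial_xu=\beta_0u$ at $x=0$ and $\partial_xu=-\beta_1u$ at $x=1$, then the exponent \eqref{lyap} converges to
$$\min_{p\in\cP}\Big\{\EE V(p)+\gamma(p)+\sum_{i=0,1}\beta_i\,\EE\big[|b(i,\omega)|;\ p(\omega)=i\big]\Big\}.$$
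\end{corollary}

\begin{proof}
Choose a polynomial $\psi(x)$ with $\psi'(0)=\beta_0$ and $\psi'(1)=-\beta_1$. Then $e^{-\psi}u$ solves a Neumann problem with drift $b+2D\psi'$ and potential $\tilde V+O(D)$, where $\tilde V=V-b\psi'$. For each $\nu<\infty$, the Girsanov density that adds or removes the drift $2D\psi'$ on $[0,t]$ has $L^\nu$ norm $e^{O(Dt)}$. Let $\lambda^{\rm R}(D)$ be the Robin exponent and $\lambda(D;\tilde V)$ the Neumann exponent with potential $\tilde V$. For $\rho>1$, H\"older's inequality gives
$$\rho^{-1}\lambda(D;\rho\tilde V)-O(D)\le\lambda^{\rm R}(D)\le\rho\,\lambda(D;\tilde V/\rho)+O(D).$$
Letting $D\to0$ and then $\rho\to1$, we obtain the limit $\min_p\{\EE\tilde V(p)+\gamma(p)\}$. Finally, $\EE(F\psi')(p)=0$ because $\psi(p_s)$ is stationary, and $F(p)=0$ a.s.\ on $\{p\in\{0,1\}\}$. Hence $-\EE(b\psi')(p)=\EE((F-b)\psi')(p)$ is the stated boundary term.
\end{proof}

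\section{Proof of Theorem \ref{Tper}}\label{S4}

\begin{proof}[Proof of Theorem {\rm\ref{Tper}}]
\step1 We prove (i) by applying Theorem \ref{Terg} to the translation flow on $\Omega=\R/T\mathbb Z$. The stationary solutions are the $T$-periodic solutions of \eqref{rode}. They correspond to the fixed points of the continuous nondecreasing map $f=\phi_T^0$. We only have to check that the two definitions of $\gamma$ agree. Both give zero if $P$ is not free or $\chi(P)\le0$. So let $P$ be free, with $\chi(P)>0$.

If $P$ touches $1$, then $P=p^+$ by Lemma \ref{Lorder}(i). If it does not, then for $x$ slightly above $P(0)$ the trajectory from $x$ is not reflected during one period, and
$$f(x)-P(0)=\big(e^{\chi(P)T}+o(1)\big)(x-P(0)).$$
Hence $f(x)>x$, and the iterates of $x$ increase to a fixed point above $P(0)$. So $P<p^+$ if and only if $P$ avoids $1$. Likewise, $P>p^-$ if and only if $P$ avoids $0$. The two definitions therefore agree.

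\step2 We prove (ii). Write $\chi=\chi(P)$ and $\kappa=\kappa(P)$. Lemma \ref{Lkappa} gives $\kappa\le\chi$, with equality for constant $P$. Removing points from $Z$ can only decrease $\kappa$, so it remains to treat $Z=t_0+T\mathbb Z$. Since $H(t+T)=e^{2\chi T}H(t)$, the variables
$$\eta_j=-B(H(t_0+jT))\big/\sqrt{H(t_0+jT)}$$
form a stationary Gaussian autoregressive sequence with correlation $\rho=e^{-\chi T}$. Its transition operator is the Mehler operator $M_\rho$. On $L^2$ of the standard Gaussian measure, $M_\rho$ is self-adjoint with simple eigenvalues $1,\rho,\rho^2,\dots$.

Let $e$ be the indicator function of $[0,\infty)$, and put $M=eM_\rho e$. Then
$$\bP(\eta_0,\dots,\eta_k\ge0)=(e,M^ke).$$
The operator $M$ is compact and self-adjoint, and has a positive kernel on the half-line. So its top eigenfunction is not orthogonal to $e$, and
\begin{equation}\label{mehler}
e^{-\kappa T}=\|M\|.
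\end{equation}
This description of the persistence exponent is known; see \cite{MBE,AK}.

For $g$ supported in $[0,\infty)$,
$$(g,M_\rho g)\le\rho\|g\|^2+(1-\rho)(g,e)^2\le\frac{1+\rho}2\|g\|^2.$$
This gives the lower bound on $\kappa$. The test function $e$ gives $\|M\|\ge2\bP(\eta_0,\eta_1\ge0)>1/2$. For $g(y)=y_+$, Jensen's inequality gives $M_\rho g>\rho g$, so $\|M\|>\rho$. By \eqref{mehler}, these are the two strict upper bounds on $\kappa$.
\end{proof}

\begin{remark}\label{Rex}
Let $V=2x$ and $b(x,t)=x-P(t)-\dot P(t)$, where $P\ge0$ and $P+|\dot P|\le1/2$. Then $P$ is free with $\chi=1$, and $p^+\equiv1$ is not free. Since $\partial_xb\equiv1$, there is no other free stationary solution.

(a) Take $P(t)=(1-\cos t)/10$. This is a grazing repeller, and $\lambda(D)\to1/5+\kappa$, where $0<\kappa<(\log2)/(2\pi)$. The interior formula of Theorem \ref{old} would give $1/5+1$ for this orbit.

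(b) Let $\alpha$ be irrational, $\Omega=(\R/\pi\mathbb Z)^2$ and $\theta_t\omega=\omega+(t,\alpha t)$. Take $P(t)=p(\theta_t\omega)$ with
$$p(\omega)=\epsilon\exp\big(-1/(\sin^2\omega_1+\sin^2\omega_2)\big)$$
and $\epsilon$ small. Almost surely $P$ never touches the boundary. By Kronecker's theorem with error term \cite[Theorem 440]{HW}, there are $t_j\to\infty$ with $\sin(\omega_1+t_j)=0$ and $\sin(\omega_2+\alpha t_j)=O(1/t_j)$. Hence
$$(p-p^-)(\omega)\le e^{Lt_j}(p-p^-)(\theta_{t_j}\omega)\le e^{Lt_j}P(t_j)\to0.$$
So $p=p^-$ and $\gamma(p)=\kappa(p)=0$. Thus $\lambda(D)\to2\EE p$, although $P$ lies in $(0,1)$ and $\chi(p)=1$.
\end{remark}

\section{Proof of Theorem \ref{Tgen}}\label{S5}

Put $c_t(\omega)=\log\|u(\cdot,t;\omega)\|_\infty$, so that $|c_{t+s}-c_t|\le Ls$. After even reflection of $u$ at the endpoints, the parabolic Harnack inequality \cite{AS} bounds $\max_xu(\cdot,t-\frac12)$ by a multiple of $\min_xu(\cdot,t)$ for $t\ge1$. It follows that $\max_xu(\cdot,t)/\min_xu(\cdot,t)$ is bounded, for all $t\ge0$, in terms of $D$ and $L$. The comparison principle then gives
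\begin{equation}\label{add}
|c_{s+t}(\omega)-c_s(\omega)-c_t(\theta_s\omega)|\le C_D.
\end{equation}
Let $\lambda_\PP(D)$ denote the exponent \eqref{lyap} for an ergodic measure $\PP$. By \eqref{add},
\begin{equation}\label{rate}
|t^{-1}\EE c_t+\lambda_\PP(D)|\le C_D/t.
\end{equation}
For fixed $D$ and $t$, the number $c_t$ depends continuously on the coefficients in the uniform norm on $[0,1]\times[0,t]$.

\begin{proof}[Proof of Theorem {\rm\ref{Tgen}}]
\step1 We prove (i). By \eqref{add}, $c_n(\theta_s\omega_0)=c_{s+n}(\omega_0)-c_s(\omega_0)+O(C_D)$. Integrating over $[0,T_j]$, we get
$$\frac1{nT_j}\int_0^{T_j}c_n(\theta_s\omega_0)\dd s=-\lambda_{T_j}(D)+O(C_D/n)+O(Ln/T_j).$$
Since $c_n$ is continuous on $\Omega$, the left side tends to $n^{-1}\int c_n\dd\mu$ as $j\to\infty$. Letting $n\to\infty$ and using \eqref{rate}, we obtain
$$\lim_{j\to\infty}\lambda_{T_j}(D)=\int\lambda_\PP(D)\dd\tau(\PP).$$
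As $|\lambda_\PP(D)|\le L$, the formula follows from Theorem \ref{Terg} and bounded convergence. An almost periodic hull is uniquely ergodic, so in that case \eqref{equi} holds along every sequence, with the same ergodic $\mu$.

\step2 We choose the parameters for (ii). The inductive choice of scales resembles that in \cite{Zh}. For a constant $a$ with $|a|\le1/2$, let $\lambda^a(D)$ be the principal eigenvalue for $b=x-a$ and $V=2x$. By \eqref{rate} it is continuous in $a$ for fixed $D$. By Theorem \ref{Tper},
$$\lim_{D\to0}\lambda^a(D)=\begin{cases}2,&a<0,\\ 1,&a=0,\\ 0,&a>0.\end{cases}$$
We construct numbers $a_k,a_k'$ of opposite signs and $0<D'_k<D_k<1/k$. We write $\mu_k=(\lambda^{a_k}+\lambda^{a_k'})/2$, so that $\mu_k(D)\to1$ as $D\to0$. At stage $k$ we make three choices.
\begin{itemize}
\item Choose $D_k$ so that $\lambda^0(D_k)$ and all $\mu_j(D_k)$ with $j<k$ lie in $(0.9,1.1)$.
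\item Choose $\epsilon_k\in(0,1/2)$ so that $\lambda^a(D_j)\in(0.9,1.1)$ whenever $|a|\le\epsilon_k$ and $j\le k$. Put $a_k=(-1)^k\epsilon_k$.
\item Note that $(\lambda^{a_k}+\lambda^0)/2\to1-(-1)^k/2$ as $D\to0$. Choose $D'_k$, and then $a_k'$ with $a_ka_k'<0$ and $|a_k'|\le\epsilon_k$, so that $\mu_k(D_k')$ is within $0.1$ of this number.
\end{itemize}
Then $\mu_j(D_k)\in(0.9,1.1)$ for all $j$ and $k$. On the other hand, $\mu_k(D_k')<0.6$ for even $k$, and $\mu_k(D'_k)>1.4$ for odd $k$. So neither $\inf_j\mu_j(D)$ nor $\sup_j\mu_j(D)$ converges as $D\to0$.

\step3 We construct $a(t)$. Let $k(1),k(2),\dots$ be a sequence in which every positive integer occurs infinitely often. Divide $[0,\infty)$ into consecutive epochs. The $j$th epoch consists of $2\cdot2^{j^2}$ intervals of length $j$, on which a step function alternates between $a_{k(j)}$ and $a'_{k(j)}$. Extend this function by zero to $t<0$, and let $a(t)$ be its convolution with a mollifier supported in $(-1/4,1/4)$.

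There are $o(t)$ switching times in $[0,t]$. Let $j(s)$ be the epoch containing $s$. By \eqref{add} and \eqref{rate}, for fixed $D$,
$$\lambda_t(D)=\frac1t\int_0^t\mu_{k(j(s))}(D)\dd s+o(1)\qquad\text{as }t\to\infty.$$
The ratio of the length of the $j$th epoch to the total length of the earlier ones tends to infinity. Hence $\liminf_t\lambda_t(D)=\inf_k\mu_k(D)$ and $\limsup_t\lambda_t(D)=\sup_k\mu_k(D)$. Step 2 completes the proof.
\end{proof}

\appendix
\section{A Gaussian estimate and a semi-uniform ergodic theorem}

\begin{lemma}\label{Agauss}
Let $E\subset[0,\infty)$ be compact, and put $f(z)=\bP(B\le z\text{ on }E)$. For $\delta\in(0,1)$ and $z\ge1$,
$$f(z)\le e^{1/(2\delta)}\big(3zf(1)\big)^{1-\delta}.$$
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of paths that are nonpositive on $E\cap[z^2,\infty)$, and let $g(t)=\min\{t/z,z\}$. Then $\int\dot g^2=1$. By the Cameron--Martin formula and H\"older's inequality,
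$$f(z)\le\bP(B-g\in\mathcal A)=\bE\big[e^{-B(z^2)/z-1/2};\,B\in\mathcal A\big]\le e^{1/(2\delta)}\bP(B\in\mathcal A)^{1-\delta}.$$
By Slepian's inequality and the reflection principle,
$$f(1)\ge\bP\Big(\max_{[0,z^2]}B\le1\Big)\bP(B\in\mathcal A)\ge\frac1{3z}\bP(B\in\mathcal A).$$
Combining the two estimates proves the lemma.
\end{proof}

The next lemma is a version of the semi-uniform ergodic theorems of \cite{SS,Cao}. It uses the standard description of the invariant measures of monotone interval systems by graphs; compare \cite[Section 1.8]{Arn}.

Let $\mathcal C$ be the space of functions $g(x,\omega)$ that are continuous in $x\in[0,1]$ and measurable in $\omega$, with $\|g\|_{\mathcal C}=\EE\max_x|g|<\infty$. We use the following fact \cite[Chapter 4]{Cr}: the set of random probability measures $(\nu_\omega)$ on $[0,1]$ is compact in the topology generated by the functionals $\nu(g)=\EE\int g(x,\omega)\dd\nu_\omega(x)$, $g\in\mathcal C$.

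\begin{lemma}\label{Aerg}
Assume {\rm(H)}. For every $g\in\mathcal C$,
$$\limsup_{t\to\infty}\frac1t\,\EE\max_x\int_0^tg(\Theta_s(x,\omega))\dd s\le\max_{p\in\cP}\EE g(p).$$
\end{lemma}

\begin{proof}
Choose measurably a rational point $x_t(\omega)$ at which the integral is within $1$ of its maximum. Define a random measure $\nu^t$ by
$$\nu^t(f)=\frac1t\,\EE\int_0^tf(\Theta_s(x_t(\omega),\omega))\dd s,\qquad f\in\mathcal C.$$
Let $\nu$ be a limit point as $t\to\infty$ for which $\nu(g)$ equals the upper limit in the statement. For $f\in\mathcal C$ we have $f\circ\Theta_s\in\mathcal C$ and $|\nu^t(f\circ\Theta_s)-\nu^t(f)|\le2s\|f\|_{\mathcal C}/t$. Hence, for each $s\ge0$, the map $\phi_s^\omega$ sends $\nu_\omega$ to $\nu_{\sigma_s\omega}$ a.s.

For $z\in(0,1)$ let $q^z(\omega)=\min\{x:\nu_\omega([0,x])\ge z\}$. Continuous nondecreasing maps send quantiles to quantiles. So for each $s$ we have $\phi_s^\omega q^z(\omega)=q^z(\sigma_s\omega)$ a.s. Put
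$$p^z(\omega)=\operatorname*{ess\,lim\,sup}_{s\to\infty}\ \phi_s^{\sigma_{-s}\omega}q^z(\sigma_{-s}\omega).$$
By Fubini's theorem, $p^z$ is measurable and equals $q^z$ a.s. It satisfies \eqref{inv} for all $s$ and $\omega$, again because $\phi_s^\omega$ is continuous and nondecreasing. Thus $p^z\in\cP$, and
$$\nu(g)=\int_0^1\EE g(q^z)\dd z\le\max_{p\in\cP}\EE g(p).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, Berlin, 1998.

\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{AK} F. Aurzada and M. Kettner, Persistence exponents via perturbation theory: AR(1)-processes, arXiv:1810.09861.

\bibitem{Cao} Y. Cao, On growth rates of sub-additive functions for semi-flows: determined and random cases, \emph{J. Differential Equations} 231 (2006), 1--17.

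\bibitem{CL} X. Chen and Y. Lou, Effects of diffusion and advection on the smallest eigenvalue of an elliptic operator and their applications, \emph{Indiana Univ. Math. J.} 61 (2012), 45--80.

\bibitem{Cr} H. Crauel, \emph{Random Probability Measures on Polish Spaces}, Taylor \& Francis, London, 2002.

\bibitem{EK} A. Eizenberg and Y. Kifer, The asymptotic behavior of the principal eigenvalue in a singular perturbation problem with invariant boundaries, \emph{Probab. Theory Related Fields} 76 (1987), 439--476.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{Hess} P. Hess, \emph{Periodic-Parabolic Boundary Value Problems and Positivity}, Longman, Harlow, 1991.

\bibitem{HMP} V. Hutson, K. Mischaikow and P. Pol\'a\v cik, The evolution of dispersal rates in a heterogeneous time-periodic environment, \emph{J. Math. Biol.} 43 (2001), 501--533.

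\bibitem{Kif} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, \emph{Israel J. Math.} 70 (1990), 1--47.

\bibitem{Kor} M. Koresski, Vanishing-noise asymptotics for Donsker--Varadhan rate functions on the circle, arXiv:2609.30113.

\bibitem{KLRS} \L. Kruk, J. Lehoczky, K. Ramanan and S. Shreve, An explicit formula for the Skorokhod map on $[0,a]$, \emph{Ann. Probab.} 35 (2007), 1740--1768.

\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, New York, 1980.

\bibitem{LLW} Y. Li, Y. Lou and Z.-C. Wang, Qualitative properties of the principal Floquet bundle and their applications, arXiv:2609.26385.

\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng and M. Zhou, Asymptotics of the principal eigenvalue for a linear time-periodic parabolic operator II: Small diffusion, \emph{Trans. Amer. Math. Soc.} 374 (2021), 4895--4930; arXiv:2002.01357.

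\bibitem{LLZ} S. Liu, Y. Lou and M. Zhou, Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions, arXiv:2405.09031.

\bibitem{MBE} S. N. Majumdar, A. J. Bray and G. C. M. A. Ehrhardt, Persistence of a continuous stochastic process with discrete-time sampling, \emph{Phys. Rev. E} 64 (2001), 015101.

\bibitem{MS} J. Mierczy\'nski and W. Shen, \emph{Spectral Theory for Random and Nonautonomous Parabolic Equations and Applications}, Chapman \& Hall/CRC, Boca Raton, 2008.

\bibitem{PZZ} R. Peng, G. Zhang and M. Zhou, Asymptotic behavior of the principal eigenvalue of a linear second order elliptic operator with small/large diffusion coefficient, \emph{SIAM J. Math. Anal.} 51 (2019), 4724--4753.

\bibitem{PZ} R. Peng and X.-Q. Zhao, Effects of diffusion and advection on the principal eigenvalue of a periodic-parabolic problem with applications, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1611--1642.

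\bibitem{Sl} D. Slepian, The one-sided barrier problem for Gaussian noise, \emph{Bell System Tech. J.} 41 (1962), 463--501.

\bibitem{SS} R. Sturman and J. Stark, Semi-uniform ergodic theorems and applications to forced systems, \emph{Nonlinearity} 13 (2000), 113--143.

\bibitem{Zh} K. Zhang, Regularity effects on the small-diffusion asymptotics of the principal eigenvalue: non-convergence and convergence, arXiv:2610.37259.

\end{thebibliography}

\end{document}
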